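\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\vev}[1]{\left\langle #1 \right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
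\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Integrality and Finiteness of BPS Invariants of Wilson Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the integrality, finiteness, and $SU(2)_L\times SU(2)_R$ symmetry of the refined BPS expansion of Wilson loops in five-dimensional $SU(r)$ gauge theories, conjectured by Kim-Kim-Kim and Huang-Lee-Wang. The result holds for any number of loops and to all orders in the instanton expansion. We also show that the different definitions of Wilson loops in use give the same invariants after a canonical subtraction of contact terms. The conjectured non-negativity of the invariants remains open.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sect:Intro}

\subsection{BPS invariants of Wilson loops}
Consider a five-dimensional supersymmetric gauge theory on $\bC^2\times S^1$ engineered by a local Calabi-Yau 3-fold. Its instanton partition function \cite{Nekrasov03,NY05} depends on the weights $q_1=q_Lq_R$ and $q_2=q_R/q_L$ of the torus acting on $\bC^2$. According to Gopakumar and Vafa \cite{GV98} (see also \cite{IKV09}), it is governed by integers that count BPS states of given charge and spin $(j_L,j_R)$.

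Kim, Kim, and Kim \cite{KKK21} conjectured that the expectation value of a \emph{Wilson loop} around $S^1$ has a similar structure. Huang, Lee, and Wang \cite[Section 3.2]{HLW22} extended the conjecture to any number of loops; see also \cite[Section 3.2]{HKKW25}. To state it, put
$$
    \cI := q_R+q_R^{-1}-q_L-q_L^{-1}, \qquad \chi_j(q):=q^{-2j}+q^{-2j+2}+\cdots+q^{2j}.
$$
Take $n$ loops, each labelled by a fundamental representation. For $I\subseteq[n]:=\{1,\dots,n\}$, let $\vev{W_I}$ be the joint expectation value of the loops indexed by $I$. The \emph{BPS sectors} $F_I$ are defined by
\begin{equation}\label{eqn:IntroSectors}
    \vev{W_I}=\sum_{\pi}\prod_{C\in\pi}\cI^{|C|-1}F_C,
\end{equation}
where $\pi$ ranges over the set partitions of $I$. The conjecture asserts that
\begin{equation}\label{eqn:IntroBPS}
    F_{[n]}=\sum_{\beta}\sum_{j_L,j_R\in\frac12\bZ_{\ge0}}(-1)^{2j_L+2j_R}N^{\beta}_{j_L,j_R}\,\chi_{j_L}(q_L)\chi_{j_R}(q_R)\,Q^\beta.
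\end{equation}
Here $Q^\beta$ ranges over the monomials in the K\"ahler parameters, and for each $\beta$ the $N^\beta_{j_L,j_R}$ are non-negative integers, almost all zero.

A priori, each coefficient of $\vev{W_I}$ is only a rational function of $q_L,q_R$, given by a sum over tuples of partitions. Apart from non-negativity, the conjecture therefore makes three claims. All denominators cancel. The connected $n$-point function is divisible by $\cI^{n-1}$. The quotient is invariant under inverting $q_L$ and $q_R$ separately. Our first result proves these claims for $SU(r)$, with the Wilson loops defined by a line defect as in \cite{AS18} and \cite[Section 3.1]{HLW22}.

\begin{theorem}[See Theorem \ref{thm:BPS}]\label{thm:IntroBPS}
Consider the $SU(r)$ theory with Chern-Simons level $\kappa$ and $N_f$ flavors, where $r\ge2$ and $|\kappa|+N_f/2\le r$. For any $n\ge1$ and any $n$ loops in the representations $\wedge^j\bC^r$, $0<j<r$, the sector $F_{[n]}$ has an expansion \eqref{eqn:IntroBPS} with
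$$
    N^\beta_{j_L,j_R}\in\bZ.
$$
For each $\beta$, only finitely many of these integers are non-zero, and the non-zero ones all have the same parity of $2j_L+2j_R$.
\end{theorem}

For $r=2$, the theorem covers the theories engineered by local $\bP^1\times\bP^1$, local $\mathbb{F}_1$, and their blowups at up to four points.

Without loops, results of this kind go back to Peng \cite{Peng07} and Konishi \cite{Konishi06}, who treated the unrefined invariants of toric Calabi-Yau 3-folds. Recently, Zhao \cite{Zhao26} proved the refined product formula for stable pairs on local $\bP^2$ and local $\bP^1\times\bP^1$. With loops, the evidence known to us comes from computations in low degrees. These use blowup equations, the refined topological vertex, and holomorphic anomaly equations \cite{KKK21,HLW22,Wang23,LWZ26}. The expansion \eqref{eqn:IntroBPS} is also an input to the proposal of \cite{HKKW25} for refined BPS numbers of compact Calabi-Yau 3-folds. A loop in the representation $\bC^r$ can be traded for an additional flavor \cite{HLW22}, but the bound on $N_f$ allows this only for a bounded number of loops. Theorem \ref{thm:IntroBPS} places no restriction on $n$.

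The proof has two parts. First, we write Nekrasov's Dyson-Schwinger equation \cite{Nekrasov16} separately for each of the $r$ partitions. The resulting system determines all expectation values by a recursion without denominators. Second, we realize the defect inside an auxiliary instanton sum of rank $r+n$, whose symmetry follows from a contour integral formula.

\subsection{Contact terms and independence of the definition}
At least three definitions of Wilson loops are in use. One may insert Chern characters of the universal sheaf, add heavy flavors, or add a line defect; see \cite{HLW22,LWZ26}. The results differ, and the first two definitions violate the symmetry $q_R\mapsto q_R^{-1}$ already for two loops in the pure $SU(2)$ theory (Example \ref{ex:SU2}). In computations, such discrepancies are removed by hand.

We show that this can always be done, in exactly one way. In Section \ref{sect:Statements} we introduce a general notion of \emph{prescription}, which includes the three definitions above. We call a prescription \emph{minimal} if no dominant weight of $SU(r)$ occurs in its sectors, apart from those in the classical characters of the individual loops.

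\begin{theorem}[See Theorem \ref{thm:Minimal}]\label{thm:IntroMinimal}
In the theories of Theorem \ref{thm:IntroBPS}, take $n$ loops in arbitrary representations of $SU(r)$. Every prescription becomes minimal after adding uniquely determined contact terms with integer coefficients. The resulting sectors do not depend on the initial prescription, and they satisfy all conclusions of Theorem \ref{thm:IntroBPS}.
\end{theorem}

\subsection{The positivity conjecture}
We do not prove that $N^\beta_{j_L,j_R}\ge0$. Theorem \ref{thm:IntroMinimal} gives this remaining part of the conjecture a meaning that is independent of choices. Section \ref{sect:Positivity} contains two partial results. One is non-negativity at instanton number one for local $\bP^1\times\bP^1$ and all $n$. The other is a sign rule, valid to all orders, in the Nekrasov-Shatashvili limit $q_2=1$.

\section{Instanton sums and Wilson loops}\label{sect:Setup}
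In this section, we define the instanton measure and the Wilson loops, and recall the Dyson-Schwinger equation.

\subsection{Preliminaries}
Put $P:=(1-q_1)(1-q_2)=q_R\cI$ and
\begin{equation}\label{eqn:DS}
    D(u):=q_R+q_R^{-1}-u-u^{-1}, \qquad
    S(u):=1-\frac{\cI}{D(u)}=\frac{(1-q_Lu)(1-u/q_L)}{(1-q_Ru)(1-u/q_R)}.
\end{equation}
Both functions are invariant under $u\mapsto u^{-1}$. The expansions of $1/D(u)$ at $0$ and at $\infty$ have no constant term, and their coefficients lie in $\bZ[q_R^{\pm1}]$.

A \emph{character} is a finite sum $U=\sum_w n_ww$ of Laurent monomials $w$ with $n_w\in\bZ$. We write $U^*:=\sum n_ww^{-1}$, $\operatorname{rk}U:=\sum n_w$, and $\det U:=\prod w^{n_w}$. If the monomial $1$ does not occur in $U$, we set $\Lambda(U):=\prod_w(1-w)^{n_w}$. Then
\begin{equation}\label{eqn:Lambda}
    \Lambda(U^*)=(-1)^{\operatorname{rk}U}\frac{\Lambda(U)}{\det U}, \qquad \Lambda(-\cI u)=S(u), \qquad \Lambda(Pu)=\frac{1}{S(q_Ru)}.
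\end{equation}

Fix $r\ge2$ and Coulomb parameters $a_1,\dots,a_r$ with $a_1\cdots a_r=1$. The monomials $a^\nu$ are indexed by the weights $\nu$ of $SU(r)$. For a ring $R$, let $\widehat R$ be the ring of finite sums of terms $a^\nu f$, where $f$ is a power series over $R$ in $a_2/a_1,\dots,a_r/a_{r-1}$.

Let $m_{-r},\dots,m_r$ be indeterminates, and put
$$
    \sfm(\phi):=\sum_{i=-r}^r m_i\phi^i, \qquad \sfp(\phi):=(-\phi)^{-r}\sfm(\phi), \qquad \sR:=\bZ[q_L^{\pm1},q_R^{\pm1}][m_{-r},\dots,m_r].
$$
Let $\sK$ be the fraction field of $\sR$. The theory with level $\kappa$ and flavor masses $M_1,\dots,M_{N_f}$ is the specialization
$$
    \sfm(\phi)=\pm\phi^\kappa\prod_{f=1}^{N_f}\left((\phi/M_f)^{\frac12}-(\phi/M_f)^{-\frac12}\right),
$$
where $\kappa+N_f/2\in\bZ$ and $|\kappa|+N_f/2\le r$. The overall sign is a matter of convention.

\subsection{The instanton measure}
Let $\lambda=(\lambda^1,\dots,\lambda^r)$ be an $r$-tuple of partitions with $|\lambda|$ boxes in total. We identify the box $(i,j)\in\lambda^\alpha$ with the monomial $a_\alpha q_Rq_1^{i-1}q_2^{j-1}$. Let $K_\lambda$ be the sum of all boxes, let $\ba:=a_1+\cdots+a_r$, and put
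$$
    \cE_\lambda:=\ba-\cI K_\lambda, \qquad
    T_\lambda:=q_R(\ba K_\lambda^*+\ba^*K_\lambda)-PK_\lambda K_\lambda^*=\frac{q_R}{\cI}(\ba\ba^*-\cE_\lambda\cE_\lambda^*).
$$
The tuples $\lambda$ index the torus fixed points in the moduli space of framed torsion-free sheaves on $\bP^2$. The character $T_\lambda$ is that of the cotangent space, and it does not contain the monomial $1$ \cite[Section 2]{NY05}. The character $\cE_\lambda$ is that of the derived fiber of the universal sheaf at the origin.

For a function $f$ of $\lambda$, define
$$
    \mu_\lambda:=\frac{1}{\Lambda(T_\lambda)}\prod_{\phi\in\lambda}zq_R^r\,\sfm(\phi), \qquad Z:=\sum_\lambda\mu_\lambda, \qquad \vev{f}:=\frac1Z\sum_\lambda\mu_\lambda f(\lambda).
$$
These are power series in the instanton parameter $z$. We expand their coefficients in the ratios $a_{\alpha+1}/a_\alpha$ and so regard them as elements of $\widehat{\sK}[[z]]$.

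We also need the rational function
\begin{equation}\label{eqn:Y}
    Y_\lambda(x):=\Lambda(\cE_\lambda/x)=\prod_{\alpha=1}^r\left(1-\frac{a_\alpha}{x}\right)\prod_{\phi\in\lambda}S(\phi/x)
    =\frac{\prod_{\xi\text{ addable}}\bigl(1-\xi/(q_Rx)\bigr)}{\prod_{\xi\text{ removable}}(1-q_R\xi/x)}.
\end{equation}
The last products range over the boxes that can be added to or removed from $\lambda$. This standard formula follows by induction on $|\lambda|$. Since $\cE_\lambda$ has rank $r$ and determinant $1$, we have
\begin{equation}\label{eqn:YDual}
    \Lambda(x\cE_\lambda^*)=(-x)^rY_\lambda(x).
\end{equation}

\subsection{The Dyson-Schwinger equation}
The following cancellation of poles underlies the theory of $qq$-characters \cite{Nekrasov16,BMZ16,Kim16}. We include the proof to fix the signs.

\begin{lemma}\label{lem:Box}
Suppose that $\lambda'$ is obtained from $\lambda$ by adding the box $\xi$. Then
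$$
    \mu_{\lambda'}Y_{\lambda'}(q_R\eta)+\mu_\lambda\frac{z\,\sfp(\eta)}{Y_\lambda(\eta/q_R)}
$$
is regular at $\eta=\xi$.
\end{lemma}

\begin{proof}
By \eqref{eqn:Y}, both terms have a simple pole at $\xi$. Put $U(\eta):=q_R\eta^{-1}\cE_\lambda+q_R\eta\,\cE_{\lambda'}^*$. Then $T_{\lambda'}-T_\lambda=U(\xi)$, and by \eqref{eqn:YDual},
$$
    \Lambda(U(\eta))=(-q_R\eta)^r\,Y_\lambda(\eta/q_R)\,Y_{\lambda'}(q_R\eta).
$$
The only terms of $U(\eta)$ whose monomials become $1$ at $\eta=\xi$ are $\xi/\eta-\eta/\xi$. They cancel in $U(\xi)$, and they contribute the factor $-\xi/\eta$ to $\Lambda(U(\eta))$. Hence $\Lambda(U(\xi))=-\lim_{\eta\to\xi}\Lambda(U(\eta))$, and
$$
    \frac{\mu_{\lambda'}}{\mu_\lambda}=-\lim_{\eta\to\xi}\frac{z\,\sfp(\eta)}{Y_\lambda(\eta/q_R)\,Y_{\lambda'}(q_R\eta)}.
$$
This says that the two residues cancel.
\end{proof}

The ring of \emph{local observables} is the polynomial ring
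$$
    \cB:=\sR[E_1,E_2,\dots,\bar E_1,\bar E_2,\dots].
$$
We evaluate its elements at $\lambda$ by $E_k\mapsto\wedge^k\cE_\lambda$ and $\bar E_k\mapsto\wedge^k\cE_\lambda^*$. Set $E_0=\bar E_0=1$, and $E_k=\bar E_k=0$ for $k<0$. The series
$$
    Y^+(x):=\sum_{k\ge0}(-x)^{-k}E_k, \qquad Y^-(x):=\sum_{k\ge0}(-x)^{k-r}\bar E_k
$$
evaluate to the expansions of $Y_\lambda(x)$ at $\infty$ and at $0$ respectively.

Let $\tau:\cB\to\cB[\eta^{\pm1}]$ be the $\sR$-algebra homomorphism that sends $Y^\pm(x)$ to $Y^\pm(x)S(\eta/x)$, with $S$ expanded at $x=\infty$ and $x=0$ respectively. In the situation of Lemma \ref{lem:Box}, the value of $(\tau f)(\lambda)$ at $\eta=\xi$ is $f(\lambda')$. By \eqref{eqn:Y}, the lemma accounts for all poles with $\eta\neq0,\infty$ of
\begin{equation}\label{eqn:Loop}
    \vev{Y(q_R\eta)f+\frac{z\,\sfp(\eta)}{Y(\eta/q_R)}\,\tau f}, \qquad f\in\cB.
\end{equation}
Thus the coefficient of each power of $z$ in \eqref{eqn:Loop} is a Laurent polynomial in $\eta$.

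\subsection{Wilson loops}\label{sect:Wilson}
The line defect with parameters $x_1,\dots,x_n$ is described by the \emph{$qq$-character} \cite{Nekrasov16,Kim16}
\begin{equation}\label{eqn:qq}
    \cX(x_1,\dots,x_n):=\sum_{J\subseteq[n]}\ \prod_{i\notin J}Y(x_i)\prod_{j\in J}\frac{z\,\sfp(x_j/q_R)}{Y(x_j/q_R^2)}\prod_{i\notin J,\ j\in J}S\!\left(\frac{x_j}{q_Rx_i}\right).
\end{equation}
In \cite{AS18,HLW22}, the Wilson loops are extracted from it by contour integration in the $x_l$. We use the nested contours $|x_1|\gg\cdots\gg|x_n|\gg1$. In other words, we replace $Y$ by $Y^+$ and expand $\cX$ as a power series in $x_2/x_1,\dots,x_n/x_{n-1},1/x_n$. Its coefficients lie in $\cB[z]$.

\begin{definition}
For $\bj=(j_1,\dots,j_n)$ with $0<j_l<r$, the \emph{Wilson loop} $W_{\bj}\in\cB[z]$ is the coefficient of $\prod_l(-x_l)^{-j_l}$ in $\cX(x_1,\dots,x_n)$. For $n=0$ we set $W_{\bj}=1$.
\end{definition}

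We have $W_{\bj}\equiv E_{j_1}\cdots E_{j_n}$ modulo $z$. So the constant term of $\vev{W_{\bj}}$ in $z$ is the character of $\wedge^{j_1}\bC^r\otimes\cdots\otimes\wedge^{j_n}\bC^r$.

\section{BPS invariants, integrality, and finiteness}\label{sect:BPS}
In this section, we define the BPS sectors of a general prescription and prove Theorem \ref{thm:IntroBPS}.

\subsection{Definitions and statements}\label{sect:Statements}

\begin{definition}
A \emph{prescription} for $n$ loops is a family $g=(g_I)$ of elements $g_I\in\cB[[z]]$, indexed by the non-empty subsets $I\subseteq[n]$. We put
$$
    W^g_I:=\sum_\pi\prod_{C\in\pi}\cI^{|C|-1}g_C,
$$
where $\pi$ ranges over the set partitions of $I$. The \emph{sectors} $F^g_I\in\widehat{\sK}[[z]]$ are defined from the $\vev{W^g_I}$ by \eqref{eqn:IntroSectors}.
\end{definition}

Let $\cN:=\bZ[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$ and $\epsilon_I:=\prod_{i\in I}\epsilon_i$. We also write $g=\sum_Ig_I\epsilon_I$ and $F^g=\sum_IF^g_I\epsilon_I$. Exponentials over $\cN$ involve no denominators, since
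\begin{equation}\label{eqn:Exp}
    \exp\Bigl(\sum_{I\neq\emptyset}h_I\epsilon_I\Bigr)=\prod_{I\neq\emptyset}(1+h_I\epsilon_I).
\end{equation}
In particular, the coefficient of $\epsilon_I$ in $e^{g/\cI}$ is $\cI^{-|I|}W_I^g$, and \eqref{eqn:IntroSectors} reads
\begin{equation}\label{eqn:Sectors}
    e^{F^g/\cI}=\bigl\langle e^{g/\cI}\bigr\rangle.
\end{equation}

For example, the insertion of Chern characters is the prescription $g=\sum_lE_{j_l}\epsilon_l$. Adding $n$ heavy flavors multiplies $\sfm(\phi)$ by $\prod_l(1-\epsilon_l\phi)$ and contributes a perturbative factor $\exp(\ba\sum_l\epsilon_l/\cI)$. Since $\cE=\ba-\cI K$, this is the prescription $g=\sum_lE_1\epsilon_l$. The line defect also gives a prescription.

\begin{lemma}\label{lem:Mayer}
For every $\bj$, there is a prescription $g$ such that $W^g_I=W_{(j_l)_{l\in I}}$ for all $I$.
\end{lemma}

\begin{proof}
Substitute $S=1-\cI/D$ in the last product of \eqref{eqn:qq} and multiply out. This writes $\cX$ as a sum over subsets $J$ and bipartite graphs between $J$ and its complement. Each edge carries a factor $-\cI/D$, and the weight of a graph is the product of the weights of its connected components. A connected graph on a vertex set $C$ has at least $|C|-1$ edges. So the sum over connected graphs on $C$ equals $\cI^{|C|-1}G_C$, for a series $G_C$ in the variables $(x_l)_{l\in C}$ with coefficients in $\cB[z]$. Let $g_C$ be the coefficient of $\prod_{l\in C}(-x_l)^{-j_l}$ in $G_C$. Different components involve disjoint sets of variables, so $g$ has the required property.
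\end{proof}

We write $F_{\bj}$ for the sector $F^g_{[n]}$ of this prescription. A \emph{charge} is a tuple $\beta=(k;k_{-r},\dots,k_r;\nu)$ of non-negative integers $k,k_i$ and a weight $\nu$. We put $Q^\beta:=z^ka^\nu\prod_im_i^{k_i}$.

\begin{theorem}\label{thm:BPS}
For every $\bj=(j_1,\dots,j_n)$ with $n\geq1$, the sector $F_{\bj}$ has a unique expansion \eqref{eqn:IntroBPS} with $N^\beta_{j_L,j_R}\in\bZ$, where for each $\beta$ almost all of these integers are zero. Moreover, $N^\beta_{j_L,j_R}=0$ unless
\begin{equation}\label{eqn:Parity}
    2j_L+2j_R\equiv n-1+\sum_i(r+i)k_i\pmod 2.
\end{equation}
\end{theorem}

After specializing $\sfm$, the right-hand side of \eqref{eqn:Parity} is determined by $n$, the instanton number, and the total degree in the masses. So Theorem \ref{thm:BPS} implies Theorem \ref{thm:IntroBPS}. We deduce it from two lemmas, which are proved in Sections \ref{sect:ProofIntegral} and \ref{sect:ProofSymmetric}.

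\begin{lemma}\label{lem:Integral}
For every prescription $g$ and every $I$, we have $F^g_I\in\widehat{\sR}[[z]]$.
\end{lemma}

\begin{lemma}\label{lem:Symmetric}
The series $\vev{\cX(x_1,\dots,x_n)}$ is invariant under $q_L\mapsto q_L^{-1}$ and under $q_R\mapsto q_R^{-1}$, all other variables being fixed. Hence so is every $\vev{W_{\bj}}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:BPS}]
By Lemma \ref{lem:Integral}, the coefficient of $Q^\beta$ in $F_{\bj}$ lies in $\bZ[q_L^{\pm1},q_R^{\pm1}]$. Both inversions fix $\cI$, so by \eqref{eqn:IntroSectors} and Lemma \ref{lem:Symmetric} they fix this coefficient. The products $\chi_{j_L}(q_L)\chi_{j_R}(q_R)$ form a $\bZ$-basis of the invariant Laurent polynomials. This gives the expansion.

For the parity, consider the involution
\begin{equation}\label{eqn:Iota}
    \iota:\quad q_L\mapsto-q_L, \quad q_R\mapsto-q_R, \quad m_i\mapsto(-1)^{r+i}m_i.
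\end{equation}
It fixes $q_1$, $q_2$, and every $\cE_\lambda$ and $\mu_\lambda$. It also fixes $\sfp(x/q_R)$ and $S(x/q_R)$. Therefore it fixes every $\vev{W_{\bj}}$. Since $\iota(\cI)=-\cI$, we get $\iota(F_{\bj})=(-1)^{n-1}F_{\bj}$, which is \eqref{eqn:Parity}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Integral}}\label{sect:ProofIntegral}
We first enlarge the ring of observables so that it distinguishes the $r$ partitions. Write
$$
    Y_\lambda(x)=\prod_{\alpha=1}^rY_\alpha(x/a_\alpha), \qquad Y_\alpha(x):=(1-x^{-1})\prod_{\xi\in\lambda^\alpha}S\!\left(\frac{\xi}{a_\alpha x}\right).
$$
The function $Y_\alpha$ depends on $\lambda^\alpha$ but not on the Coulomb parameters. Its expansions at $\infty$ and at $0$ have the form
\begin{equation}\label{eqn:t}
    Y^+_\alpha(x)=1-x^{-1}+\sum_{d<0}t_{\alpha,d}\,x^d, \qquad Y^-_\alpha(x)=1-x^{-1}-\sum_{d\ge0}t_{\alpha,d}\,x^d.
\end{equation}
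Let $\cA$ be the polynomial ring over $\sR$ in variables $t_{\alpha,d}$, where $1\le\alpha\le r$ and $d\in\bZ$. We evaluate its elements at $\lambda$ by \eqref{eqn:t}. The series $Y^\pm_\alpha$ have leading coefficients $\pm1$, so they are invertible over $\cA$. The identities $Y^\pm(x)=\prod_\alpha Y_\alpha^\pm(x/a_\alpha)$ define a homomorphism $\cB\to\cA[a^{\pm1}]$ that is compatible with evaluation.

Let $\tau_\alpha:\cA\to\cA[\phi^{\pm1}]$ be the $\sR$-algebra homomorphism that multiplies $Y^\pm_\alpha(x)$ by $S(\phi/x)$ and fixes $Y^\pm_\gamma(x)$ for $\gamma\ne\alpha$. It describes the effect of adding the box $a_\alpha\phi$ to $\lambda^\alpha$. By \eqref{eqn:DS},
\begin{equation}\label{eqn:TauModI}
    \tau_\alpha f-f\in\cI\cdot\cA[\phi^{\pm1}] \qquad\text{for all } f\in\cA.
\end{equation}

\subsubsection*{The recursion}
Put
$$
    u_\alpha(\phi):=\frac{\sfp(a_\alpha\phi)}{\prod_{\gamma\ne\alpha}Y_\gamma\bigl(q_Ra_\alpha\phi/a_\gamma\bigr)\,Y_\gamma\bigl(q_R^{-1}a_\alpha\phi/a_\gamma\bigr)}.
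$$
Expanding in the Coulomb parameters means replacing $Y_\gamma$ by $Y^+_\gamma$ for $\gamma>\alpha$ and by $Y^-_\gamma$ for $\gamma<\alpha$. So $u_\alpha$ lies in $\widehat{\cA[\phi^{\pm1}]}$. In particular, the coefficient of each $a^\nu$ in $u_\alpha$ is a Laurent polynomial in $\phi$. For $f\in\cA$, consider
\begin{equation}\label{eqn:ColorLoop}
    \sum_\lambda\mu_\lambda\left(Y_\alpha(q_R\phi)f+\frac{z\,u_\alpha(\phi)}{Y_\alpha(\phi/q_R)}\,\tau_\alpha f\right)(\lambda).
\end{equation}
The coefficient of $z^ka^\nu$ in \eqref{eqn:ColorLoop} is a finite sum of rational functions of $\phi$. Their poles away from $0$ and $\infty$ are simple. They come from the removable boxes of $\lambda^\alpha$ in the first term and from the addable boxes in the second.

Suppose that $\lambda'$ is obtained by adding $\xi$ to $\lambda^\alpha$. Put $\eta=a_\alpha\phi$ in Lemma \ref{lem:Box} and divide by $\prod_{\gamma\ne\alpha}Y_\gamma(q_R\eta/a_\gamma)$. This factor is the same for $\lambda$ and $\lambda'$, and it is finite and non-zero at $\eta=\xi$. Also, $(\tau_\alpha f)(\lambda)=f(\lambda')$ at $\eta=\xi$. It follows that the residue of the first term at $\lambda'$ cancels that of the second term at $\lambda$.

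Thus every coefficient of \eqref{eqn:ColorLoop} is a Laurent polynomial in $\phi$, so its expansions at $\infty$ and at $0$ agree. We have $Y^+_\alpha(x)-Y^-_\alpha(x)=\sum_{d\in\bZ}t_{\alpha,d}x^d$. Comparing the coefficients of $\phi^d$ in the two expansions and dividing by $Z$, we obtain
\begin{equation}\label{eqn:Recursion}
    \vev{t_{\alpha,d}\,f}=z\vev{L_{\alpha,d}(\tau_\alpha f)},
\end{equation}
where
\begin{equation}\label{eqn:L}
    L_{\alpha,d}(h):=q_R^{-d}\,[\phi^d]\ u_\alpha(\phi)\left(\frac{1}{Y^-_\alpha(\phi/q_R)}-\frac{1}{Y^+_\alpha(\phi/q_R)}\right)h(\phi).
\end{equation}
The bracket is a doubly infinite series in $\phi$ over $\cA$. For each $a^\nu$ it is multiplied by a Laurent polynomial. So $L_{\alpha,d}$ is a well-defined map $\widehat{\cA[\phi^{\pm1}]}\to\widehat{\cA}$.

\subsubsection*{Twisting by the prescription}
For $f\in\widehat{\cA}[[z]]\otimes\cN$, define
$$
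    \vev{f}_g:=\bigl\langle fe^{g/\cI}\bigr\rangle\big/\bigl\langle e^{g/\cI}\bigr\rangle.
$$
By \eqref{eqn:TauModI} and \eqref{eqn:Exp}, the element $H_\alpha:=\exp\bigl((\tau_\alpha g-g)/\cI\bigr)$ lies in $\cA[a^{\pm1},\phi^{\pm1}][[z]]\otimes\cN$. Equation \eqref{eqn:Recursion} is linear in $f$, so we may apply it to $fe^{g/\cI}$. Since $\tau_\alpha(e^{g/\cI})=H_\alpha e^{g/\cI}$, this gives
\begin{equation}\label{eqn:Twisted}
    \vev{t_{\alpha,d}\,f}_g=z\vev{L_{\alpha,d}(H_\alpha\cdot\tau_\alpha f)}_g \qquad\text{for all } f\in\cA.
\end{equation}

We claim that for every $k\geq0$ and every $f\in\widehat{\cA}[[z]]\otimes\cN$, the coefficients of $z^0,\dots,z^{k-1}$ in $\vev{f}_g$ lie in $\widehat{\sR}\otimes\cN$. For $k=0$ there is nothing to prove. Assume the claim for $k$. Modulo $z^{k+1}$, the series $\vev{f}_g$ is a fixed linear combination of the finitely many values $f(\lambda)$ with $|\lambda|\le k$. It may therefore be computed term by term in the expansion of $f$ in $z$, $a$, and the $\epsilon_i$. So it suffices to prove the claim for $k+1$ when $f$ is a monomial in the $t_{\alpha,d}$. If $f=1$, then $\vev{f}_g=1$. Otherwise \eqref{eqn:Twisted} applies, and its factor $z$ reduces the claim to the case $k$.

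Finally, choose $i\in I$ and apply the derivation $\epsilon_i\partial/\partial\epsilon_i$ to the logarithm of \eqref{eqn:Sectors}. We obtain
\begin{equation}\label{eqn:FfromTwisted}
    \sum_{C\ni i}F^g_C\,\epsilon_C=\Bigl\langle\sum_{C\ni i}g_C\,\epsilon_C\Bigr\rangle_g.
\end{equation}
By the claim, the right-hand side lies in $\widehat{\sR}[[z]]\otimes\cN$. Taking the coefficient of $\epsilon_I$ proves the lemma. \qed

\subsection{An auxiliary instanton sum}\label{sect:Aux}
Let $A_1,\dots,A_N,B_1,\dots,B_N$ be variables, with sums $A$ and $B$. For an $N$-tuple of partitions $\lambda$, we now identify the box $(i,j)\in\lambda^\alpha$ with $A_\alpha q_1^{i-1}q_2^{j-1}$, and we let $K$ be the sum of the boxes. For a Laurent polynomial $p(\phi)$, put
$$
    \cZ_k(A,B,p;q_1,q_2):=\sum_{|\lambda|=k}\frac{\prod_{\phi\in\lambda}p(\phi)}{\Lambda(AK^*+KB^*-PKK^*)}.
$$

The following identity is a transformation formula of Kajihara-Noumi type; compare \cite{OS24}. It follows from the contour integral of Moore, Nekrasov, and Shatashvili \cite{MNS00}. We give a proof because we need the exact range of exponents.

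\begin{lemma}\label{lem:Aux}
If all exponents of $p$ lie strictly between $-N$ and $N$, then
$$
    \cZ_k(A,B,p;q_1,q_2)=\left(\frac{\det B}{\det A}\right)^k\cZ_k(B,A,p;q_1^{-1},q_2^{-1}).
$$
\end{lemma}

\begin{proof}
We use Teleman's quantization theorem \cite{Teleman00}, \cite[Theorem 3.29]{HL15} in the following form. Let a reductive group $G$ act linearly on a vector space $X$, with semistable locus $X^{ss}$ defined by a character. For each unstable Kempf-Ness stratum, let $\rho$ be its cocharacter, and let $w_\rho>0$ be the weight of $\rho$ on the determinant of its conormal bundle. Let $F$ be a finite-dimensional $G$-module whose $\rho$-weights are less than $w_\rho$ for every stratum. Then restriction is an isomorphism
$$
    H^*(X,\cO\otimes F)^G\cong H^*(X^{ss},\cO\otimes F)^G.
$$

Take $V=\bC^k$, $G=GL(V)$, and the space of ADHM data
$$
    X=\{(\mathsf b_1,\mathsf b_2,\mathsf i,\mathsf j)\}=\operatorname{End}(V)^{\oplus2}\oplus\operatorname{Hom}(\bC^N,V)\oplus\operatorname{Hom}(V,\bC^N).
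$$
Write $\Phi=\phi_1+\cdots+\phi_k$ for the character of $V$. We grade the linear functions on $X$ by the character $(q_1+q_2)\Phi\Phi^*+A\Phi^*+q_1q_2\Phi A^*$. Let $V'\subseteq V$ be the subspace generated by the image of $\mathsf i$ under $\mathsf b_1,\mathsf b_2$. The semistable locus is given by $V'=V$.

The unstable strata are indexed by $l=\operatorname{codim}V'\ge1$. The cocharacter $\rho$ has weight $0$ on $V'$ and weight $-1$ on a complement. The stratum has codimension $l(k-l)+lN$, and all its conormal weights equal $1$. So $w_\rho=l(k-l)+lN$.

Let $f(\phi_1,\dots,\phi_k)$ be a symmetric Laurent polynomial in which every exponent is greater than $-N$. It is a linear combination of characters of modules $F$ of the form $\det^{1-N}\otimes(\text{polynomial representation})$. The $\rho$-weights of $F\otimes\wedge^\bullet\operatorname{End}(V)$ are at most $l(N-1)+l(k-l)<w_\rho$. So the theorem applies to every term of the Koszul complex of $[\mathsf b_1,\mathsf b_2]+\mathsf i\mathsf j$, tensored with $F$. On $X^{ss}/G$, this complex resolves the structure sheaf of the smooth moduli space $\cM$ of framed sheaves.

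We now compute the character of $\chi(\cM,F)$ in two ways: by localization \cite[Section 4]{NY05}, and by the Weyl integration formula on $X$. The result is
$$
    \sum_{|\lambda|=k}\frac{f(K)}{\Lambda(AK^*+q_1q_2KA^*-PKK^*)}=\oint\frac{f(\Phi)\,\omega}{\Lambda(A\Phi^*+q_1q_2\Phi A^*)},
$$
where the integral is over $|\phi_1|=\cdots=|\phi_k|=1$ and
$$
    \omega:=\frac{1}{k!}\prod_{i\ne j}\left(1-\frac{\phi_i}{\phi_j}\right)\frac{\Lambda(q_1q_2\Phi\Phi^*)}{\Lambda((q_1+q_2)\Phi\Phi^*)}\prod_{i=1}^k\frac{d\phi_i}{2\pi\sqrt{-1}\,\phi_i}.
$$
This holds for generic parameters with $|q_1|,|q_2|<1$ and $|q_1q_2|<|A_\alpha|<1$, where the character converges.

Assume in addition that $|q_1q_2|<|B_\alpha^{-1}|<1$. Apply the formula to each term of the expansion of
$$
    \frac{\Lambda(q_1q_2\Phi A^*)}{\Lambda(\Phi B^*)}\prod_{i=1}^kp(\phi_i)
$$
in the $B_\alpha^{-1}$. All exponents are greater than $-N$. The expansion converges uniformly on the contour, and it converges at each $\Phi=K$. We find
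$$
    \cZ_k(A,B,p;q_1,q_2)=\oint\frac{\prod_ip(\phi_i)}{\Lambda(A\Phi^*+\Phi B^*)}\,\omega.
$$
The same argument applies to $(B^*,A^*,p(\phi^{-1}))$, and the two integrals are related by $\phi_i\mapsto\phi_i^{-1}$. Hence, as rational functions,
$$
    \cZ_k(A,B,p(\phi);q_1,q_2)=\cZ_k(B^*,A^*,p(\phi^{-1});q_1,q_2).
$$
Compare the right-hand side with $\cZ_k(B,A,p;q_1^{-1},q_2^{-1})$ term by term. The numerators agree, and the characters in the denominators are dual to each other. The character in $\cZ_k(B,A,p;q_1^{-1},q_2^{-1})$ has rank $2Nk$ and determinant $(\det B/\det A)^k$. The lemma now follows from \eqref{eqn:Lambda}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:Symmetric}}\label{sect:ProofSymmetric}
The substitution $q_L\mapsto q_L^{-1}$ exchanges $q_1$ and $q_2$ and fixes the function $S$. Its effect is undone by transposing all partitions. It remains to prove invariance under inverting $q_L$ and $q_R$ simultaneously.

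\subsubsection*{The case $m_{\pm r}=0$}
Let $\theta$ be a new variable. We apply Lemma \ref{lem:Aux} with $N=r+n$ and
\begin{gather*}
    A_\alpha=q_Ra_\alpha, \quad B_\alpha=\frac{a_\alpha}{q_R} \quad (1\le\alpha\le r), \qquad
    A_{r+l}=\frac{\theta x_l}{q_R}, \quad B_{r+l}=\frac{q_Rx_l}{\theta} \quad (1\le l\le n),\\
    p(\phi)=\sfm(\phi)\prod_{l=1}^n\left(q_L+q_L^{-1}-\frac{\phi}{x_l}-\frac{x_l}{\phi}\right).
\end{gather*}
Inverting $q_L,q_R,\theta$ exchanges $A$ and $B$ and fixes $p$. Since $\det A/\det B=(q_R^{r-n}\theta^n)^2$, the lemma shows that this inversion fixes
$$
    \cZ:=\sum_{k\ge0}(zq_R^{r-n}\theta^n)^k\cZ_k(A,B,p;q_1,q_2).
$$

We compute the limit of $\cZ$ as $\theta\to1$. The only factors in a denominator that tend to zero are the factors $1-\theta^2$. There is one for each partition $\lambda^{r+l}$ that contains the box $(2,2)$. On the other hand, each of the boxes $(1,2)$ and $(2,1)$ of $\lambda^{r+l}$ contributes a value of $p$ that vanishes at $\theta=1$. So every term has a limit, and the limit is zero unless each $\lambda^{r+l}$ has at most one box.

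The surviving terms are indexed by an $r$-tuple $\lambda$ and the set $J\subseteq[n]$ of those $j$ for which $\lambda^{r+j}$ consists of the box $\xi_j:=x_j/q_R$. Such a term is $\mu_\lambda$ times the following factors.
\begin{itemize}
    \item A box $\phi$ outside $\lambda^{r+l}$, paired with $x_l$, gives
    $$
        \frac{q_R^{-1}\bigl(D(\phi/x_l)-\cI\bigr)}{\Lambda\bigl(q_R^{-1}(x_l/\phi+\phi/x_l)\bigr)}=S(\phi/x_l).
    $$
    The product of these factors over the boxes of $\lambda$ is $Y_\lambda(x_l)/Y_\emptyset(x_l)$.

    \item The box $\xi_j$, paired with $x_j$ and with itself, gives
    $$
        \frac{-q_R^{-1}\cI}{\Lambda(q_R^{-2}+q_1+q_2-q_R^2)}=1.
    $$

    \item The box $\xi_j$, paired with the $a_\alpha$ and the boxes of $\lambda$, gives by \eqref{eqn:YDual}
    $$
        \frac{zq_R^r\,\sfm(\xi_j)}{\Lambda(q_R\xi_j^{-1}\cE_\lambda+q_R\xi_j\cE_\lambda^*)}=\frac{z\,\sfp(x_j/q_R)}{Y_\lambda(x_j/q_R^2)\,Y_\lambda(x_j)}.
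    $$

    \item An ordered pair of distinct $i,j\in J$ gives $\Lambda(P\xi_i/\xi_j)=1/S(\xi_j/x_i)$. This cancels a factor from the first item.
\end{itemize}
Comparing with \eqref{eqn:qq}, we obtain
$$
    \lim_{\theta\to1}\cZ=\frac{Z\cdot\vev{\cX(x_1,\dots,x_n)}}{\prod_lY_\emptyset(x_l)}.
$$
So the right-hand side is invariant. The case $n=0$ shows that $Z$ is invariant, and $Y_\emptyset$ does not involve $q_L,q_R$. Hence $\vev{\cX}$ is invariant.

\subsubsection*{The general case}
Consider the theory of rank $r+2$ with Coulomb parameters $a_1,\dots,a_r,s,s^{-1}$ and with $s^{-2}\sfm$ in place of $\sfm$. We mark its quantities by a tilde. The previous case applies to it, so $\langle\widetilde{\cX}\rangle$ is invariant. We let $s\to0$.

In $\widetilde\mu$, a box $\phi$ and the Coulomb parameter $a$ of a different partition contribute $1/D(\phi/a)$. Two boxes $\phi,\psi$ in different partitions contribute $1/\bigl(S(q_R\phi/\psi)S(q_R\psi/\phi)\bigr)$, which tends to $1$ when $\phi/\psi$ tends to $0$ or $\infty$. For boxes $\phi$, $s\phi$, $\phi/s$ in the original partitions and in the two new partitions respectively, we have
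\begin{gather*}
    \frac{s^{-2}}{D(\phi/s)D(s\phi)}\to1,\\
    \frac{s^{-2}\sfm(s\phi)}{D(s^2\phi)\prod_\alpha D(s\phi/a_\alpha)}\to(-1)^{r+1}m_{-r}\,\phi, \qquad
    \frac{s^{-2}\sfm(\phi/s)}{D(\phi/s^2)\prod_\alpha D(\phi/(sa_\alpha))}\to(-1)^{r+1}\frac{m_r}{\phi}.
\end{gather*}
Therefore $\widetilde\mu$ tends to $\mu_\lambda$ times a finite factor that depends only on the two new partitions.

Next, $-sx\,\widetilde Y(x)\to Y_\lambda(x)$ and $\widetilde{\sfp}(\eta)=(s\eta)^{-2}\sfp(\eta)$. By \eqref{eqn:qq}, it follows that $\prod_l(-sx_l)\,\widetilde{\cX}\to\cX$, whatever the two new partitions are. The sums over those partitions then cancel in the normalized expectation value, and
$$
    \vev{\cX}=\lim_{s\to0}\ \prod_{l=1}^n(-sx_l)\,\langle\widetilde{\cX}\rangle
$$
order by order in $z$. Hence $\vev{\cX}$ is invariant. \qed

\section{Minimal sectors and independence of the prescription}\label{sect:Minimal}
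In this section, we prove Theorem \ref{thm:IntroMinimal} and then discuss positivity.

\subsection{Definitions and statements}
The \emph{dominant part} of a series $\sum_\nu c_\nu a^\nu\in\widehat{\sR}$ is the sum of its terms with $\nu_1\ge\cdots\ge\nu_r$. This sum is finite, because only finitely many dominant weights lie below a given weight. Taking the dominant part is a bijection from the $S_r$-invariant Laurent polynomials onto the finite sums of dominant terms. We extend the notion to $\widehat{\sR}[[z]]$ coefficientwise.

Fix finite-dimensional representations $R_1,\dots,R_n$ of $SU(r)$.

\begin{definition}
A prescription $g$ is \emph{minimal} if the following two conditions hold.
\begin{itemize}
    \item For each $l$, the sector $F^g_{\{l\}}$ has the same dominant part as the character of $R_l$.
    \item For $|I|\ge2$, the dominant part of $F^g_I$ is zero.
\end{itemize}
A \emph{contact term} is an element of $\sR[E_1,\dots,E_{r-1}][[z]]$.
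\end{definition}

\begin{theorem}\label{thm:Minimal}
\begin{enumerate}
    \item For every prescription $g$, there are unique contact terms $c_I$ such that $(g_I+c_I)$ is minimal.
    \item All minimal prescriptions have the same sectors $F_I^{\min}$.
    \item The conclusions of Theorem \ref{thm:BPS} hold for $F^{\min}_{[n]}$.
\end{enumerate}
\end{theorem}

The proof rests on a description of the $\sR[[z]]$-module
$$
    \cL:=\{\vev{f}\mid f\in\cB[[z]]\}
$$
of all expectation values of local observables.

\begin{lemma}\label{lem:Local}
The lowest non-zero coefficient in $z$ of an element of $\cL$ is an $S_r$-invariant Laurent polynomial in $a$ over $\sR$. The module $\cL$ is stable under $q_L\mapsto q_L^{-1}$ and under $q_R\mapsto q_R^{-1}$.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:Local}}
Evaluation at $\lambda=\emptyset$ maps $\cB$ onto the ring of $S_r$-invariant Laurent polynomials. The latter is the polynomial ring over $\sR$ in the elementary symmetric functions $e_1(a),\dots,e_{r-1}(a)$. The elements $E_k-\bar E_{r-k}$, $k\in\bZ$, lie in the kernel. They generate it, since the quotient of $\cB$ by them is $\sR[E_1,\dots,E_{r-1}]$.

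Up to sign, these generators are the coefficients of $Y^+-Y^-$. The expansions of \eqref{eqn:Loop} at $\infty$ and at $0$ agree, so for all $f\in\cB$,
$$
    \vev{\bigl(Y^+(q_R\eta)-Y^-(q_R\eta)\bigr)f}=z\vev{\sfp(\eta)\left(\frac1{Y^-(\eta/q_R)}-\frac1{Y^+(\eta/q_R)}\right)\tau f}.
$$
Hence $\vev{h}\in z\cL$ whenever $h\in\cB$ and $h(\emptyset)=0$.

Now let $f=\sum_kf_kz^k\in\cB[[z]]$. The constant term of $\vev{f}$ is the invariant Laurent polynomial $f_0(\emptyset)$. If it vanishes, then $\vev{f}\in z\cL$, and we can divide by $z$ and repeat. This proves the first assertion.

Recall that $\vev{W_{\bj}}\equiv e_{j_1}(a)\cdots e_{j_n}(a)$ modulo $z$. By the first assertion, we can subtract leading terms repeatedly and write any element of $\cL$ as $\sum_{k,\bj}z^kc_{k,\bj}\vev{W_{\bj}}$. Here $c_{k,\bj}\in\sR$, and for each $k$ only finitely many tuples $\bj$ occur. Conversely, every such sum lies in $\cL$. The second assertion now follows from Lemma \ref{lem:Symmetric}. \qed

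\subsection{Proof of Theorem \ref{thm:Minimal}}
(1) Let $c\in\sR[E_1,\dots,E_{r-1}]$. By \eqref{eqn:Sectors}, adding $z^kc$ to $g_I$ changes $F^g_I$ by
$$
    z^k\vev{c}=z^kc(\emptyset)+O(z^{k+1}).
$$
It does not change $F^g_C$ unless $C\supseteq I$. By Lemma \ref{lem:Integral}, the dominant part of each coefficient of $F_I^g$ is defined over $\sR$. So there is exactly one $c$ that gives the coefficient of $z^k$ in $F^g_I$ the required dominant part. Existence and uniqueness follow by induction on $|I|$ and, for fixed $I$, on $k$.

(2) We prove a slightly stronger statement. Let $F=\sum F_I\epsilon_I$ and $F'=\sum F'_I\epsilon_I$ be two families in $\widehat{\sR}[[z]]$ with the same dominant parts. Suppose that the coefficients of all $\epsilon_I$ in $e^{F/\cI}$ and in $e^{F'/\cI}$ lie in $\cL[\cI^{-1}]$. We claim that $F=F'$.

If not, choose $I$ of the smallest size with $F_I\ne F'_I$. The coefficient of $\epsilon_I$ in $e^{F/\cI}-e^{F'/\cI}$ is $(F_I-F'_I)/\cI$. So $\cI^e(F_I-F'_I)\in\cL$ for some $e\ge0$. By Lemma \ref{lem:Local}, its lowest non-zero coefficient is an invariant Laurent polynomial. This polynomial has dominant part zero, so it vanishes, which is a contradiction. By \eqref{eqn:Sectors}, the claim applies to the sectors of any two minimal prescriptions.

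(3) Let $\sigma$ be one of the two inversions. It fixes $\cI$ and the dominant parts of the $F_I^{\min}$, and it preserves $\cL$ by Lemma \ref{lem:Local}. So the claim applies to $F^{\min}$ and $\sigma(F^{\min})$, and these are equal. Together with Lemma \ref{lem:Integral}, this gives the expansion \eqref{eqn:IntroBPS} with integer coefficients, finitely many for each $\beta$.

Finally, let the involution \eqref{eqn:Iota} act on $\cB$ through $\sR$, so that $\iota\vev{f}=\vev{\iota f}$. If $g$ is minimal, then the prescription $\bigl((-1)^{|I|-1}\iota g_I\bigr)$ has sectors $(-1)^{|I|-1}\iota F^g_I$, and so it is minimal too. Part (2) gives $\iota F^{\min}_{[n]}=(-1)^{n-1}F^{\min}_{[n]}$, which is \eqref{eqn:Parity}. \qed

\subsection{Positivity in two special cases}\label{sect:Positivity}

\begin{example}\label{ex:SU2}
Take $r=2$, $\sfm=1$, and $(a_1,a_2)=(a,a^{-1})$. This is the theory of local $\bP^1\times\bP^1$. Let $R_1=\cdots=R_n=\bC^2$ and $g=\sum_lE_1\epsilon_l$. The two tuples with one box have $\mu_\lambda=z/(\cI D(q_Ra^{\pm2}))$ and $\cE_\lambda=\ba-\cI q_Ra^{\pm1}$. Hence
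$$
    F^g_{[n]}=\delta_{n,1}(a+a^{-1})+z\sum_\pm\frac{(-q_Ra^{\pm1})^n}{D(q_Ra^{\pm2})}+O(z^2).
$$
The monomial $za^{-w}$ occurs for $w\ge2-n$ with $w\equiv n\pmod 2$. Its coefficient is
$$
    (-1)^{n-1}\left(q_R^{1-w}+q_R^{3-w}+\cdots+q_R^{\max(n,w)-1}\right).
$$
For $w<n$, this is not invariant under $q_R\mapsto q_R^{-1}$.

The dominant terms are those with $w\le0$. To first order in $z$, the contact terms subtract them together with their images under $a\mapsto a^{-1}$. What remains is
$$
    F^{\min}_{[n]}=\delta_{n,1}(a+a^{-1})+z\sum_{\substack{w\ge1\\ w\equiv n\ (2)}}(-1)^{w-1}\chi_{\frac{w-1}{2}}(q_R)\,a^{-w}+O(z^2).
$$
So all non-zero invariants of instanton number one equal $1$. For $w=2d+2-n$, the spin $(0,\frac{w-1}{2})$ is that of the cohomology of $\bP^{w-1}$. This is the linear system of curves of bidegree $(1,d)$ through $n$ general points.
\end{example}

The recursion \eqref{eqn:Twisted} also controls the signs to all orders when $q_2=1$.

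\begin{proposition}
Let $\sfm(\phi)=(-1)^r\phi^\kappa$ with $|\kappa|\le r$, and let $g=\sum_lE_1\epsilon_l$. After setting $q_L=q_R$, the coefficient of each $z^ka^\nu$ in $(-1)^{n-1}F^g_{[n]}$ lies in $\bZ_{\ge0}[q_R^{\pm1}]$.
\end{proposition}

\begin{proof}
We have $\tau_\alpha E_1=E_1-\cI a_\alpha\phi$, so $H_\alpha=\prod_l(1-\epsilon_la_\alpha\phi)$. By Section \ref{sect:ProofIntegral}, the functional $\vev{\,\cdot\,}_g$ is defined over $\sR$, so we may set $q_L=q_R$ in \eqref{eqn:Twisted}. Then $\cI=0$ and $\tau_\alpha$ is the identity.

Put $b_{\alpha,d}:=-t_{\alpha,d}$. Call a series \emph{positive} if it has non-negative coefficients in $q_R$, $\phi$, $a$, $z$, the $b_{\alpha,d}$, and the $-\epsilon_l$. By \eqref{eqn:t}, the series
$$
    \frac1{Y^+_\alpha(\phi)}=\frac{1}{1-\phi^{-1}-\sum_{d<0}b_{\alpha,d}\phi^d}, \qquad
    -\frac1{Y^-_\alpha(\phi)}=\frac{\phi}{1-\phi-\sum_{d\ge0}b_{\alpha,d}\phi^{d+1}}
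$$
are positive. So are $H_\alpha$ and $u_\alpha$, since $\sfp(\phi)=\phi^{\kappa-r}$ and each $Y_\gamma$ occurs twice in $u_\alpha$. By \eqref{eqn:L}, the map $-L_{\alpha,d}$ preserves positivity. Induction on the order in $z$, using \eqref{eqn:Twisted}, shows that $\vev{f}_g$ is positive whenever $f$ is. It remains to apply this to $E_1=\sum_\alpha a_\alpha(1+b_{\alpha,-1})$ and use \eqref{eqn:FfromTwisted}.
\end{proof}

\end{document}
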